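\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ipr}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Area-minimizing and norm-minimizing cones with many regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct minimizing cones in $\R^n$ in which many regions meet at a point.
For ordinary area we obtain $c(n/\log n)^{3/2}$ congruent regions, compared with the $2n$ regions of Brakke's hypercube cone.
For the surface energy of a suitable smooth, uniformly convex norm we obtain $n^{cn}$ convex regions, whereas the cones that Lawlor and Morgan derive from equilateral sets have at most $2^n$.
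Thus there is no linear bound for area and no exponential bound for norms.
The proofs rest on two criteria that deduce the global minimality of a cone from local information.
\end{abstract}

\maketitle

\section{Preliminaries}
We write $\ipr{\cdot}{\cdot}$ and $\abs{\cdot}$ for the Euclidean inner product and length, $o$ for the origin, and $\Sph$ for the unit sphere of $\R^n$.
We identify $\C^k$ with $\R^{2k}$, so inner products are always real.
A norm $\norm{\cdot}$ is \emph{smooth} if it is $C^\infty$ away from $o$, and \emph{uniformly convex} if $\norm{\cdot}-\epsi\abs{\cdot}$ is a norm for some $\epsi>0$.
Its dual is $\norm{\cdot}^\ast$.
If the unit sphere of $\norm{\cdot}$ is $C^\infty$ with positive curvature, then both norms are smooth and uniformly convex.

A \emph{partition} $E=(E_i)$ of $\R^n$ or $\Sph$ is a finite family of sets of locally finite perimeter, its \emph{regions}, such that almost every point lies in exactly one of them.
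The \emph{$\norm{\cdot}^\ast$-energy} of a partition of $\R^n$ in an open set $U$ is
\[ \sum_{i<j}\int_{U\cap\partial^\ast E_i\cap\partial^\ast E_j}\norm{\nu_i}^\ast\,d\mathcal H^{n-1},\]
where $\partial^\ast E_i$ is the reduced boundary and $\nu_i$ the inner unit normal.
For the Euclidean norm this is the \emph{area}, which is defined in the same way on $\Sph$.
A partition is \emph{minimizing in $U$} if, for each bounded open $U'\subseteq U$, no change within a compact subset of $U'$ lowers its energy in $U'$.
Merging regions does not increase energy, so competitors may be assumed to have the same index set.
A \emph{minimizing cone} is a partition that is minimizing in $\R^n$ and whose regions have positive measure and are invariant under positive dilations.
See \cite{AFP} for sets of finite perimeter and functions of bounded variation.
All constants implied by $O(\cdot)$ are absolute.

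\section{Introduction}
How many regions can meet at a point of a minimizing partition?
For area the answer is three in the plane and, by Taylor's theorem \cite{Taylor}, four in $\R^3$.
Lawlor and Morgan \cite{LM} proved that the cone over the $(n-2)$-skeleton of a regular simplex is minimizing, which gives $n+1$ regions.
Brakke \cite{Brakke} did the same for the cube when $n\geq4$, which gives $2n$.
We know of no larger family in the literature; see \cite{NPT} for a recent account of the examples.
Cesaroni and Novaga \cite[Proposition~4.5 and Remark~4.6]{CN} show that a minimizing cone cannot have infinitely many regions, also for anisotropic energies, and record the maximal number as an open question.
We show that for area it grows faster than linearly.

\begin{theorem}\label{thm1}
There is a constant $c>0$ such that for all large $n$ there is an area-minimizing cone in $\R^n$ with at least $c(n/\log n)^{3/2}$ regions, all congruent.
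\end{theorem}

For general norms the question has been studied through equilateral sets.
Lawlor and Morgan \cite{LM} showed that a polyhedral cone minimizes $\norm{\cdot}^\ast$-energy if its regions can be assigned points $p_i$ at mutual $\norm{\cdot}$-distance $1$ such that $\ipr{p_i-p_j}{\nu_i}=\norm{\nu_i}^\ast$ on the wall between regions $i$ and $j$.
In this way Sch\"urmann and Swanepoel \cite{SS} found a cone with six regions for a uniformly convex norm on $\R^3$.
By a theorem of Petty \cite{Petty} and Soltan \cite{Soltan}, an equilateral set has at most $2^n$ points, and this number of regions is attained by the orthants for the $\ell_1$ energy.
For smooth, uniformly convex norms, the acute sets of Gerencs\'er and Harangi \cite{GH} give equilateral sets of $2^{n-1}+1$ points.
It turns out that equilateral sets do not give the right order of growth for the number of regions.

\begin{theorem}\label{thm2}
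There is a constant $c>0$ such that for all large $n$ there is a smooth, uniformly convex norm on $\R^n$ whose energy has a minimizing cone with at least $n^{cn}$ regions, all convex and polyhedral.
\end{theorem}

We prove no matching upper bounds, and the exact order of growth remains open in both cases.

The two theorems have a common source.
A competitor must return to the cone at some radius, and in high dimensions this is expensive.
We give two precise forms of this principle.
The first requires no calibration and no knowledge of the shape or regularity of the cone.

\begin{theorem}\label{thm3}
Let $n\geq3$, let $\Omega$ be a $\sigma$-finite measure space, and let $\chi_\omega\colon\Sph\to[0,\infty)$ be Lipschitz functions, depending measurably on $\omega\in\Omega$, with
\[ \int_\Omega\chi_\omega^2\,d\omega=1\ \text{ everywhere},\qquad
\int_\Omega\abs{\nabla\chi_\omega}^2\,d\omega\leq\frac{(n-1)^2}{4}\ \text{ almost everywhere.}\]
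If a partition $E$ of $\Sph$ minimizes area in each of the sets $\{\chi_\omega>0\}$, then the cone over $E$ minimizes area in $\R^n$.
\end{theorem}

This is a nonlinear counterpart of the IMS localization formula for Schr\"odinger operators \cite{Simon}, with the constant that occurs in the usual stability criterion for minimal cones.
Its proof is by slicing, a method developed for other purposes by Lawlor \cite{Lawlor}.
Densities whose square roots have small Dirichlet energy are used in a related way in the construction of periodic foams in \cite{KORW}.

The second form concerns normal fans.
Let $v_1,\dots,v_m$ be the vertices of a polytope in $\R^n$ with $o$ in its interior.
For $z\neq o$ put
\[ h(z)=\max_i\ipr{v_i}{z},\qquad s_i(z)=1-\frac{\ipr{v_i}{z}}{h(z)},\]
and let $R_i=\{s_i=0\}\cup\{o\}$ be the normal cone at $v_i$.
Given $\sigma\in(0,1]$, call two distinct indices $i,j$ \emph{close} if $s_i(z),s_j(z)\leq\sigma$ for some $z$.

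\begin{theorem}\label{thm4}
Let $p_1,\dots,p_m\in\R^n$, $\mu>0$ and $M\geq1$ satisfy the following.
\begin{enumerate}
\item\label{c1} $s_i\leq M$ and $\abs{\ipr{v_i}{p_j}}\leq1$ for all $i,j$.
\item\label{c2} If $j,k$ are close, then
\[\ipr{v_j-v_k}{\xi}\leq\ipr{v_j-v_k}{p_j-p_k}-\mu\]
for every $\xi=\pm p_i$, and for every $\xi=p_i-p_l$ with $i,l$ close and $(i,l)\neq(j,k)$.
\item\label{c3} $n-1\geq16M/(\sigma\mu)$.
\end{enumerate}
Then for each $N\geq n$ the regions $R_i\times\R^{N-n}$ form a minimizing cone for some smooth, uniformly convex norm on $\R^N$.
\end{theorem}

Here the proof uses paired calibrations \cite{LM} with nonconstant vector fields, as in \cite{Brakke}.
Section~\ref{areasection} derives Theorem~\ref{thm1} from Theorem~\ref{thm3}, and Section~\ref{normsection} derives Theorem~\ref{thm2} from Theorem~\ref{thm4}.
The two criteria are proved in Section~\ref{lastsection}.

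\section{An area-minimizing cone with many regions}\label{areasection}
\subsection{The construction}
We take a large group acting freely on $\Sph$, and the translates of a fundamental domain of least perimeter.
Such domains were studied by Choe \cite{Choe}; see also \cite{CN}.
The groups are metacyclic groups from the classification of spherical space forms \cite{Wolf}.

Let $q$ be an odd prime, $d=q-1$, and $r$ a primitive root modulo $q$.
Define unitary maps of $\C^d$, with standard basis $e_j$, $j\in\mathbb Z/d\mathbb Z$, by
\[ Ae_j=e^{2\pi i r^j/q}e_j,\qquad Be_j=e^{2\pi i/d^2}e_{j+1}.\]
Their orders are $q$ and $d^2$, and $B^{-1}AB=A^r$.
Hence they generate a group $G=\{B^bA^a\}$ of order $qd^2$, in which every commutator is a power of $A$.
Let $n$ be a multiple of $2d$, and let $G$ act on $\R^n=\C^d\oplus\dots\oplus\C^d$ in the same way on each summand.
For $x\in\Sph$ put $\delta_g(x)=\abs{x-gx}$.

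\begin{lemma}\label{group}
Let $g\in G$, $g\neq1$.
\begin{enumerate}
\item\label{g1} If $e^{i\alpha}$ is an eigenvalue of $g$, then $\abs{\alpha}\geq2\pi/q^2$. In particular, $\delta_g\geq4/q^2$.
\item\label{g2} Distinct eigenvalues of $g$ are at distance at least $4/q$.
\item\label{g3} If $g$ is a commutator, then $\delta_g\geq4/q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g=B^bA^a$.
If $d\mid b$, then $B^b$ is multiplication by a $d$-th root of unity.
Since $d$ and $q$ are coprime, the eigenvalues of $g$ are then $qd$-th roots of unity other than $1$, and their ratios are $q$-th roots of unity.

If $d\nmid b$, the identity $A^{-t}B^bA^t=B^bA^{t(1-r^b)}$ shows that $g$ is conjugate to $B^b$.
The eigenvalues $e^{2\pi i(1+jd)/d^2}$ of $B$ are primitive $d^2$-th roots of unity.
So those of $g$ are $d^2$-th roots of unity other than $1$, and their ratios are $d$-th roots of unity.

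As $2\sin(\pi/k)\geq4/k$ for $k\geq2$, this gives \eqref{g1} and \eqref{g2}.
In \eqref{g3} the eigenvalues are $q$-th roots of unity other than $1$.
\end{proof}

Thus $G$ acts freely on $\Sph$.
Consider the sets $D\subset\Sph$ for which $(gD)_{g\in G}$ is a partition; a Voronoi cell of an orbit is an example.
The condition $\sum_g1_{gD}=1$ passes to $L^1$ limits.
By compactness and lower semicontinuity, some such $D$ has least perimeter.
Let $E_g=gD$.
The partition $E$ has $qd^2$ congruent regions of positive measure.

\begin{lemma}\label{local}
If $U\subset\Sph$ is open and $U\cap gU=\emptyset$ for all $g\neq1$, then $E$ minimizes area in $U$.
\end{lemma}
\begin{proof}
Let $F$ agree with $E$ outside a compact subset of $U$.
Define $F'$ by $F'_h\cap gU=g(F_{g^{-1}h}\cap U)$ for $g,h\in G$, and by $F'=E$ outside the sets $gU$.
Then $F'_h=hF'_1$, so the area of $F'$ is at least that of $E$.
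The difference of these areas is $\abs{G}$ times the difference of the areas of $F$ and $E$ in $U$.
\end{proof}

\subsection{Elements with small displacement}
For $g\neq1$ let $e^{i\alpha_g}$, $\abs{\alpha_g}\leq\pi$, be an eigenvalue of $g$ nearest to $1$, and let $P_g$ be the orthogonal projection onto its eigenspace.
Put
\[\delta=\frac1{4q},\qquad G(x)=\{g\neq1:\delta_g(x)\leq2\delta\}.\]
The commutator argument below is the classical one from the proof of Bieberbach's theorem (see \cite{Wolf}).

\begin{lemma}\label{small}
Let $x\in\Sph$. Then $\abs{x-P_gx}\leq1/4$ for all $g\in G(x)$, and
\[ \abs{G(x)}=O(q^2),\qquad \sum_{g\in G(x)}\alpha_g^{-2}=O(q^4).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{group}.\eqref{g2}, the eigenvalues of $g$ other than $e^{i\alpha_g}$ are at distance at least $2/q$ from $1$.
Hence $\delta_g(x)\geq\frac2q\abs{x-P_gx}$, which gives the first statement.

Let $g,h\in G(x)$ be distinct.
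Their commutator moves $x$ by at most $8\delta<4/q$, so they commute by Lemma~\ref{group}.\eqref{g3}.
Since $\abs{x-P_gP_hx}\leq1/2$, the vector $P_gP_hx$ is nonzero.
It is an eigenvector of $gh^{-1}$ with eigenvalue $e^{i(\alpha_g-\alpha_h)}$.
By Lemma~\ref{group}.\eqref{g1}, the numbers $\alpha_g$, $g\in G(x)$, therefore differ from each other and from $0$ by at least $2\pi/q^2$.
Both estimates follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Suppose that $n$ is large and $q\leq c_0\sqrt{n/\log n}$, where $c_0>0$ is a small absolute constant.
We construct functions $\chi_\omega$ as in Theorem~\ref{thm3} such that no $\chi_\omega$ is positive at two points of an orbit.
A Gaussian factor will distinguish $x$ from $gx$ when they are far apart, and a narrow window in one linear coordinate will do so otherwise.

Write $[t]=\min\{1,\max\{0,t\}\}$.
Let $\gamma$ be the density of the centered Gaussian distribution on $\R^n$ with covariance $\frac4nI$.
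For $\xi\in\R^n$ and $x\in\Sph$ put $\eta=\xi-x$ and
\[ m(\xi,x)=\max_{g\neq1}\max\left\{\frac{\abs{\eta}}8,\ 4\abs{\ipr{\eta}{P_gx}},\ \frac{2\abs{\ipr{\eta}{x-gx}}}{\delta\,\delta_g(x)}\right\},\qquad \psi=[2-2m].\]
Fix $x$ and let $\eta$ have density $\gamma$.
The event $\abs{\eta}\geq4$ has exponentially small probability.
If $\abs{u}\leq1$, the event $\abs{\ipr{\eta}{u}}\geq\delta/4$ has probability at most $2\exp(-\delta^2n/128)$.
Since $\abs{G}\leq n^{3/2}$, a union bound gives, for small $c_0$,
\begin{equation}\label{rare}
\int_{\{m(\xi,x)\geq1/2\}}\gamma(\xi-x)\,d\xi\leq n^{-3}.
\end{equation}
All gradients below are taken in $x$, with $\xi$ fixed.
Where $m\leq1$ we have $\abs{\xi}\leq9$.
Together with $\delta_g\geq4/q^2$ this gives $\abs{\nabla\psi}=O(q^3)$.

For $g\neq1$ let $w_g\colon\R\to[0,\infty)$ be one arch of a sine function, positive exactly on an open interval of length $\abs{\alpha_g}/2$, and normalized by $\int w_g^2=1$.
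Then $\int(w_g')^2=4\pi^2/\alpha_g^2$.
Let $\beta_g(x)=\frac\pi2[2-\delta_g(x)/\delta]$.
Give $\R\cup\{\ast\}$ the Lebesgue measure together with a unit mass at $\ast$, and put
\[ \kappa_g(\xi,t,x)=\begin{cases}\cos\beta_g(x)&\text{if }t=\ast,\\
\sin\beta_g(x)\;w_g(\ipr{iP_gx}{\xi}-t)&\text{if }t\in\R.\end{cases}\]
Then $\int\kappa_g^2\,dt=1$, and so $\int\kappa_g\nabla\kappa_g\,dt=o$.
If $g\notin G(x)$, then $\nabla\kappa_g$ vanishes at $x$.
In all cases $\int\abs{\nabla\kappa_g}^2dt=O(q^2+\alpha_g^{-2})$ when $\abs{\xi}\leq9$.
Let $\mathbf t=(t_g)_{g\neq1}$ and $\kappa=\prod_{g\neq1}\kappa_g(\xi,t_g,x)$.
The mixed terms in $\int\abs{\nabla\kappa}^2d\mathbf t$ vanish, so Lemma~\ref{small} gives
\begin{equation}\label{windows}
\int\kappa^2\,d\mathbf t=1,\qquad\int\abs{\nabla\kappa}^2\,d\mathbf t=O(q^4)\quad\text{if }\abs{\xi}\leq9.
\end{equation}

For $\omega=(\xi,\mathbf t)$ define
\[ f_\omega(x)=\sqrt{\gamma(\xi-x)}\;\psi\,\kappa,\qquad Z(x)^2=\int f_\omega(x)^2\,d\omega,\qquad\chi_\omega=f_\omega/Z.\]
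By \eqref{rare}, $1-n^{-3}\leq Z^2\leq1$.
Since $\int_{\R^n}\abs{\nabla\sqrt\gamma}^2=n^2/16$, the product rule with \eqref{rare} and \eqref{windows} gives
\[ \Bigl(\int\abs{\nabla f_\omega}^2d\omega\Bigr)^{1/2}\leq\frac n4+O(q^3n^{-3/2})+O(q^2)=\Bigl(\frac14+o(1)\Bigr)n.\]
In particular $Z$ is Lipschitz.
Also
\[ \int\abs{\nabla\chi_\omega}^2d\omega=Z^{-2}\Bigl(\int\abs{\nabla f_\omega}^2d\omega-\abs{\nabla Z}^2\Bigr)\leq\frac{(n-1)^2}4.\]

Now suppose that $\chi_\omega$ is positive at $x$ and at $gx$, where $g\neq1$.
Then $m<1$ at both points.
Note that $\delta_g(x)=\delta_g(gx)=\delta_{g^{-1}}(gx)$.

\subsubsection*{Case I. $\delta_g(x)\geq\delta$}
Here
\[\ipr{\xi}{x-gx}=\tfrac12\delta_g(x)^2+\ipr{\xi-x}{x-gx}>0.\]
The same argument for the point $gx$ and the element $g^{-1}$ gives $\ipr{\xi}{gx-x}>0$, a contradiction.

\subsubsection*{Case II. $\delta_g(x)<\delta$}
Here $\beta_g=\pi/2$ at both points, so $t_g\neq\ast$.
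Let $y=P_gx$ and $y'=P_ggx=e^{i\alpha_g}y$.
By Lemma~\ref{small},
\[\ipr{y}{\xi}=\abs{y}^2+\ipr{y}{\xi-x}\geq\tfrac{15}{16}-\tfrac14>\tfrac12,\]
and likewise $\ipr{y'}{\xi}>\frac12$.
We have $\abs{\alpha_g}<\pi$ and $iy'-iy=-\tan(\alpha_g/2)(y+y')$.
Hence $\ipr{iy}{\xi}$ and $\ipr{iy'}{\xi}$ differ by more than $\abs{\alpha_g}/2$.
So $\kappa_g$ vanishes at one of the two points, again a contradiction.

\medskip
By Lemma~\ref{local} and Theorem~\ref{thm3}, the cone over $E$ minimizes area in $\R^n$.
By slicing with translates of $\R^n$, so does its product with any Euclidean space.
Given a large dimension $N$, choose a prime $q$ between $\frac14c_0\sqrt{N/\log N}$ and twice this number, and let $n$ be the largest multiple of $2d$ not exceeding $N$.
We obtain a cone in $\R^N$ with $q(q-1)^2\geq c(N/\log N)^{3/2}$ congruent regions.
\qed

\section{A smooth norm with superexponentially many regions}\label{normsection}
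The polytope to which we apply Theorem~\ref{thm4} has two kinds of vertices.
Comparatively few \emph{base} vertices behave like an equilateral set.
A much larger number of \emph{thin} vertices lie just outside their convex hull, and no two of these are close.
The model for this is a flat bipyramid over a simplex, as in the examples of Talata and Swanepoel (see \cite{Swanepoel}).

\subsection{Two lemmas on codes}
The first lemma uses the Kautz--Singleton encoding \cite{KS} of a Reed--Solomon code.

\begin{lemma}\label{labels}
Let $k\geq1$ and let $q\geq8k$ be prime.
There are a polytope $\Pi\subset\R^{8k(q-1)}$, with $o$ in its interior and $-\Pi\subseteq(q-1)\Pi$, and $q^k$ disjoint finite sets $Y\subset\Pi$ of unit vectors, such that $\frac18\Pi\subseteq\conv Y$ for each $Y$, and
\[ -\frac1{q-1}\leq\ipr{y}{y'}\leq\frac14\]
for any two distinct vectors $y,y'$ in their union.
\end{lemma}
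\begin{proof}
Let $u_t$, $t\in\F_q$, be unit vectors forming a regular simplex in $\R^{q-1}$.
To a word $\tau\in\F_q^{8k}$ assign $y_\tau=(8k)^{-1/2}(u_{\tau_1},\dots,u_{\tau_{8k}})$.
Let $\Pi$ be the convex hull of all $y_\tau$, a product of simplices.
Evaluate the polynomials of degree at most $2k$ at $8k$ fixed points of $\F_q$.
Two of the resulting words agree in at most $2k$ positions, which gives the bounds on the inner products.
Divide the polynomials into $q^k$ classes according to their coefficients of degree above $k$, and let the sets $Y$ correspond to these classes.

Fix a class, a word $\tau$, and $k$ positions.
Exactly $q$ polynomials of the class agree with $\tau$ in these positions, and in each other position they take every value once.
The average of their vectors equals $y_\tau$ in the chosen positions and vanishes elsewhere.
Averaging over eight disjoint sets of positions gives $y_\tau/8\in\conv Y$.
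\end{proof}

The second lemma gives a polytope with few facets and many sharp vertices.
We write $\norm{\cdot}_T$ for the norm with unit ball $T$.

\begin{lemma}\label{sharp}
Let $J\geq64$ be prime, $L\geq2$ an integer, and $\Lambda=J^{14}$.
There are an $o$-symmetric polytope $T$ of dimension $2L^7$ with at most $J^{4L^2}$ facets, a set $W$ with $\abs{W}\geq J^{(L/3)^7}$, and vectors $b_w\in T$ and $c_w$ with $\ipr{c_w}{b_w}=1$ for $w\in W$, such that
\begin{align}
\norm{x-b_w}_T&\leq\Lambda(1-\ipr{c_w}{x})&&\text{for all }x\in T,\label{s1}\\
1-\ipr{c_w}{b_{w'}}&\geq1/\Lambda&&\text{for all }w'\neq w.\label{s2}
\end{align}
\end{lemma}
\begin{proof}
Let $C\subset\F_J^L$ be a maximal subspace whose nonzero words have at least $L/2$ nonzero entries.
By maximality, every word is within Hamming distance $L/2$ of $C$.
Hence $\abs{C}\geq J^{L/2}2^{-L}\geq J^{L/3}$.
For a word or array $w$ over $\F_J$, let $\hat w$ be obtained by replacing each entry $t$ with $e^{2\pi it/J}$.
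Let $Q\subset\C^L$ be the convex hull of the \emph{generators} $\pm\hat u$ for $u\in C$, and $\pm e_j$, $\pm ie_j$ for $1\leq j\leq L$.
For $u\in C$ and any generator $z\neq\hat u$,
\begin{equation}\label{gap}
1-\tfrac1L\ipr{z}{\hat u}\geq2/J^2.
\end{equation}
Indeed, the left side is at least $\frac12(1-\cos\frac{2\pi}J)$ if $z=\hat v$ with $v\in C$, at least $1-\cos\frac\pi J$ if $z=-\hat v$, and at least $\frac12$ otherwise.

Let $T$ consist of the complex arrays indexed by $\{1,\dots,L\}^7$ whose restriction to each axis-parallel line lies in $Q$.
It has at most $7L^6(2J^L+4L)^{2L}\leq J^{4L^2}$ facets.
Let $W=C^{\otimes7}$, a space of dimension at least $(L/3)^7$ consisting of arrays whose lines lie in $C$.
Put $b_w=\hat w$ and $c_w=\hat w/L^7$.

Fix $w\in W$ and $x\in T$.
Define the \emph{error} at a position $\mathbf j$ to be $1-\ipr{x_{\mathbf j}}{\hat w_{\mathbf j}}\geq0$.
Its mean over all positions is $1-\ipr{c_w}{x}$.
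Let $e(\ell)$ be its mean on a line $\ell$.
Write $x|_\ell=(1-t)\hat w|_\ell+tz$, where $0\leq t\leq1$ and $z$ is a convex combination of the other generators.
By \eqref{gap}, $2t\leq J^2e(\ell)$.
Each error on $\ell$ is at most $2t$, hence at most $J^2e(\ell)$.
This holds for every line, and applying it successively in the six directions other than that of $\ell$ gives $e(\ell)\leq J^{12}(1-\ipr{c_w}{x})$.
Therefore,
\[ \norm{(x-b_w)|_\ell}_Q\leq2t\leq\Lambda(1-\ipr{c_w}{x}).\]
Maximizing over $\ell$ gives \eqref{s1}.
For \eqref{s2}, take $x=b_{w'}$, a line on which $w$ and $w'$ differ, and $t=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Given a large dimension $N$, let $L=\lfloor(N/3)^{1/7}\rfloor$ and $k=L^2$.
Choose primes $J\in[\frac12L^{1/15},L^{1/15}]$ and $q\in[8k,16k]$, and apply Lemmas~\ref{labels} and \ref{sharp}.
Put
\[ n=2L^7+8k(q-1)\leq N,\qquad \mu=\frac1{q-1},\qquad\sigma=24\mu,\qquad M=8q.\]
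Then $M/(\sigma\mu)=O(L^6)$, so condition \eqref{c3} of Theorem~\ref{thm4} holds.
Also $\Lambda^2\sigma=O(L^{-2/15})$, so we may assume that
\begin{equation}\label{tiny}
38\Lambda^2\sigma\leq1.
\end{equation}

Write $T=\{x:\ipr{a}{x}\leq1\text{ for all }a\in\mathcal A\}$ with $\abs{\mathcal A}\leq J^{4L^2}\leq q^k$.
Assign to each $a\in\mathcal A$ its own set $Y_a$ from Lemma~\ref{labels}.
The base indices are the pairs $(a,y)$ with $y\in Y_a$, and the thin indices are the elements $w\in W$.
In $\R^n=\R^{2L^7}\times\R^{8k(q-1)}$ define
\begin{align*}
v_{(a,y)}&=(a,y),& p_{(a,y)}&=(o,y),\\
v_w&=((1+\sigma)c_w,o),& p_w&=(\tfrac1{12}b_w,o).
\end{align*}
By \eqref{s1}, $\abs{\ipr{c_w}{x}}\leq\norm{x}_T$ for all $x$.
It follows that $\abs{\ipr{v_i}{p_j}}\leq1$.
Moreover, $\ipr{v_i}{p_j}$ is largest exactly when $i=j$, so all the $v_i$ are vertices of their convex hull.
Let $h_\Pi$ be the support function of $\Pi$.
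Since $\frac18\Pi\subseteq\conv Y_a$ for each $a$,
\begin{equation}\label{support}
h(x,\eta)\geq\norm{x}_T+\tfrac18h_\Pi(\eta).
\end{equation}
So $o$ is an interior point of the hull.
Normalize $z=(x,\eta)$ by $h(z)=1$.
Then $x\in T$, and $\ipr{y}{\eta}\geq-8(q-1)$ for all $y\in\Pi$.
Hence $s_i\leq M$, and condition \eqref{c1} holds.

We next examine which indices can be close.
If $s_w(z)\leq\sigma$, then $\norm{x}_T\geq\ipr{c_w}{x}\geq1-2\sigma$.
By \eqref{s1} and \eqref{support},
\[ \norm{x-b_w}_T\leq2\Lambda\sigma,\qquad h_\Pi(\eta)\leq16\sigma.\]
By \eqref{s2} and \eqref{tiny}, $\norm{b_w-b_{w'}}_T\geq1/\Lambda>4\Lambda\sigma$ for $w'\neq w$.
Thus no two thin indices are close.
If also $s_{(a,y)}(z)\leq\sigma$, then $\ipr{a}{x}\geq1-17\sigma$.
Therefore,
\begin{equation}\label{near}
\ipr{a}{b_w}\geq1-19\Lambda\sigma\geq1-\frac1{2\Lambda}\quad\text{whenever $(a,y)$ and $w$ are close.}
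\end{equation}

It remains to verify condition \eqref{c2}.
Let $j,j'$ be close, and put $\phi(i)=\ipr{v_j-v_{j'}}{p_i}$ and $\phi(0)=0$.
We need
\[\phi(i)-\phi(l)\leq\phi(j)-\phi(j')-\mu\]
whenever $(i,l)\neq(j,j')$ and either $i,l$ are close or one of them is $0$.
By symmetry there are two cases.

\subsubsection*{Case I. Both $j$ and $j'$ are base indices}
Then $\phi(j)\geq\frac34$ and $\phi(j')\leq-\frac34$, while $\abs{\phi(i)}\leq\frac12$ for all other $i$.
The inequality follows.

\subsubsection*{Case II. $j=(a,y)$ and $j'=w$}
Then $\phi(j)=1$ and $\phi(w)\leq-\sigma/12=-2\mu$, and $\abs{\phi(i)}\leq\frac14$ for all $i\neq j$.
This settles the inequality for $i\neq j$.
For $i=j$ we need $\phi(l)\geq\phi(w)+\mu$.
If $l$ is $0$ or a base index, this holds because $\phi(l)\geq-\mu$.
Otherwise $l=w'\neq w$ is close to $(a,y)$, and \eqref{near}, \eqref{s2} and \eqref{tiny} give
\begin{align*}
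12(\phi(w')-\phi(w))&=\ipr{a}{b_{w'}}-\ipr{a}{b_w}+(1+\sigma)(1-\ipr{c_w}{b_{w'}})\\
&\geq-\frac1{2\Lambda}+\frac1\Lambda\geq12\mu.
\end{align*}

Theorem~\ref{thm4} now gives a minimizing cone in $\R^N$ with at least $J^{(L/3)^7}\geq N^{cN}$ convex polyhedral regions.
\qed

\subsection{Comparison with constant calibrations}
Lawlor and Morgan also allow points of nonadjacent regions to be at distance less than $1$; see \cite{Swanepoel} for a discussion.
The volume argument of Danzer and Gr\"unbaum \cite{DG} shows that this freedom could not have produced Theorem~\ref{thm2}.

\begin{proposition}
Let convex polyhedral cones $R_1,\dots,R_m$ with nonempty interiors partition $\R^n$.
Suppose that $\norm{p_i-p_j}\leq1$ for all $i,j$, and that $\ipr{p_i-p_j}{\nu_i}=\norm{\nu_i}^\ast$ on each wall between $R_i$ and $R_j$.
Then $m\leq2^n$.
\end{proposition}
\begin{proof}
Let $P$ be the relative interior of $\conv\{p_1,\dots,p_m\}$.
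On a wall between $R_i$ and $R_j$ we have $\ipr{p_l-p_j}{\nu_i}\leq\ipr{p_i-p_j}{\nu_i}$ for all $l$, with strict inequality for $l=j$.
Hence $\ipr{p_i-x}{\nu_i}>0$ for all $x\in P$, and $p_i-P$ lies in the interior of $R_i$.
So $p_i-p_j\notin P-P$ for $i\neq j$.
The sets $p_i+P\subseteq2P$ are therefore disjoint, and $m\leq2^{\dim P}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm3} and \ref{thm4}}\label{lastsection}
\begin{proof}[Proof of Theorem~\ref{thm3}]
Represent a partition with $m$ regions by the $\R^m$-valued function equal to $e_i/\sqrt2$ on region $i$.
Its area is then the total variation of this function, with the Hilbert--Schmidt norm on matrices.

Let $U$ be the open unit ball, with coordinates $x=z/\abs{z}\in\Sph$ and $\rho=\abs{z}^{n-1}\in(0,1)$.
For $\omega\in\Omega$, $t>0$ and a function $u$ on $U$, define the slice
\[ u_{\omega,t}(x)=u\bigl(x,t/\chi_\omega(x)^2\bigr)\quad\text{on the open set }U_{\omega,t}=\{\chi_\omega^2>t\}\subseteq\Sph.\]
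We claim that every bounded $u\in BV(U;\R^m)$ satisfies
\begin{equation}\label{slice}
\int_\Omega\int_0^\infty\abs{Du_{\omega,t}}(U_{\omega,t})\,dt\,d\omega\leq(n-1)\abs{Du}(U).
\end{equation}

First let $u$ be smooth.
The right side equals
\[ \int_0^1\int_\Sph\sqrt{\abs{\nabla_xu}^2+(n-1)^2\rho^2\abs{\partial_\rho u}^2}\;dx\,d\rho.\]
By the chain rule, $\nabla u_{\omega,t}=\nabla_xu-2\rho\,\partial_\rho u\otimes\nabla\chi_\omega/\chi_\omega$.
After the substitution $t=\rho\chi_\omega(x)^2$, the left side becomes
\[ \int_0^1\int_\Sph\int_\Omega\chi_\omega\,\bigl|\chi_\omega\nabla_xu-2\rho\,\partial_\rho u\otimes\nabla\chi_\omega\bigr|\;d\omega\,dx\,d\rho.\]
Since $\int\chi_\omega^2\,d\omega=1$, we have $\int\chi_\omega\nabla\chi_\omega\,d\omega=o$ almost everywhere.
By the Cauchy--Schwarz inequality, the innermost integral is at most
\[ \Bigl(\abs{\nabla_xu}^2+4\rho^2\abs{\partial_\rho u}^2\int_\Omega\abs{\nabla\chi_\omega}^2d\omega\Bigr)^{1/2}.\]
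This proves \eqref{slice} for smooth $u$.

In general, choose uniformly bounded smooth functions $u^j\to u$ almost everywhere with $\abs{Du^j}(U)\to\abs{Du}(U)$ \cite[Theorem~3.9]{AFP}.
For each $\omega$ and almost every $t$, the slices of $u^j$ converge to that of $u$ in $L^1(U_{\omega,t})$.
Lower semicontinuity of the variation and Fatou's lemma give \eqref{slice}.

Now let $u_0$ represent $E$, and let $u$ represent a competitor for the cone.
After a dilation, $u$ agrees with the cone wherever $\rho\geq\rho_0$, for some $\rho_0<1$.
For almost every $(\omega,t)$, the slice $u_{\omega,t}$ then represents a partition that agrees with $E$ outside the compact subset $\{\chi_\omega^2\geq t/\rho_0\}$ of $U_{\omega,t}$.
By hypothesis, $\abs{Du_{\omega,t}}(U_{\omega,t})\geq\abs{Du_0}(U_{\omega,t})$.
So the left side of \eqref{slice} is at least
\[ \int_\Omega\int_\Sph\chi_\omega^2\;d\abs{Du_0}\,d\omega=\abs{Du_0}(\Sph),\]
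which is $n-1$ times the area of the cone in $U$.
\end{proof}

For Theorem~\ref{thm4} we choose the calibration first and then fit the norm to it.

\begin{lemma}\label{smoothing}
Let $F\subset\R^N$ be bounded.
Let $(\xi_\alpha,\nu_\alpha)$ be a finite nonempty family of pairs of nonzero vectors, closed under negation, with distinct $\xi_\alpha\in F$.
Suppose that for some $\lambda>0$,
\begin{equation}\label{quadratic}
\ipr{\nu_\alpha}{\xi_\alpha-\xi}\geq\lambda\abs{\xi_\alpha-\xi}^2\quad\text{for all $\alpha$ and all }\xi\in F.
\end{equation}
Then there is a norm, whose unit sphere is $C^\infty$ with positive curvature, such that $\norm{\xi}\leq1$ on $F$ and $\norm{\nu_\alpha}^\ast=\ipr{\nu_\alpha}{\xi_\alpha}$ for all $\alpha$.
\end{lemma}
\begin{proof}
Let $f_\alpha(\xi)=\ipr{\nu_\alpha}{\xi-\xi_\alpha}+\frac\lambda2\abs{\xi-\xi_\alpha}^2$.
On $F$ we have $f_\alpha(\xi)\leq-\frac\lambda2\abs{\xi-\xi_\alpha}^2$.
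So for small $t>0$, at most one $f_\alpha$ exceeds $-t$ at any point of $F$.
Take a $C^\infty$ convex function $\varphi\geq0$ that vanishes exactly on $(-\infty,-t]$ and has $\varphi(0)=1$, and let $\Phi=\sum_\alpha\varphi\circ f_\alpha$.
Then $\Phi\leq1$ on $F$, $\Phi(\xi_\alpha)=1$, and $\nabla\Phi(\xi_\alpha)=\varphi'(0)\nu_\alpha$.
The function $\Phi$ is even and convex, tends to infinity, and has positive definite Hessian wherever it is positive.
In particular $\Phi(o)<1$, and $\{\Phi\leq1\}$ is the required unit ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Define, almost everywhere on $\R^n$,
\[ \theta_i=\max\Bigl\{0,1-\frac{s_i^2}{\sigma^2}\Bigr\},\qquad\psi_i=\ipr{\nabla\theta_i}{p_i},\qquad V_i(z)=\theta_i(z)p_i-\frac{\psi_i(z)}{n-1}\,z.\]
The function $\psi_i$ is homogeneous of degree $-1$ and bounded on $\Sph$.
Integration by parts in polar coordinates gives $\operatorname{div}(\psi_iz)=(n-1)\psi_i$ in the sense of distributions on $\R^n$.
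Since $\operatorname{div}(\theta_ip_i)=\psi_i$, the field $V_i$ is divergence free.
It is also bounded and homogeneous of degree $0$.

Consider a point $z$ with $h(z)=1$ that lies in the interior of some $R_r$ and has all $s_i(z)\neq\sigma$.
Almost every ray contains such a point.
There $\nabla s_i=-v_i+(1-s_i)v_r$, so condition \eqref{c1} gives
\begin{equation}\label{psi}
\abs{\psi_i(z)}\leq4\min\{s_i(z),\sigma\}/\sigma^2.
\end{equation}
Let $F$ consist of the vectors $V_i(z)-V_l(z)$, $i\neq l$, at all such points, together with the vectors $\xi_{jk}=p_j-p_k$ for close $j,k$.
Put $\nu_{jk}=v_j-v_k$.
The inequality in condition \eqref{c2} also holds for $\xi=o$, by averaging.
It shows that the $\xi_{jk}$ are distinct and nonzero, and that \eqref{quadratic} holds, for small $\lambda$, when $\xi$ is one of them.

Fix close $j,k$ and let $\xi=V_i(z)-V_l(z)$.
The vector $\theta_ip_i-\theta_lp_l$ is a convex combination of $o$, $p_i$, $-p_l$ and $p_i-p_l$, in which the last has weight $\min\{\theta_i,\theta_l\}$.
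This weight is positive only if $i,l$ are close.
Also $\ipr{\nu_{jk}}{z}=s_k(z)-s_j(z)$.
If $(i,l)\neq(j,k)$, or if the weight is zero, then \eqref{psi} and the three conditions give
\[ \ipr{\nu_{jk}}{\xi_{jk}-\xi}\geq\mu-\frac{8M}{\sigma(n-1)}\geq\frac\mu2.\]
Otherwise $(i,l)=(j,k)$ and $s=\max\{s_j(z),s_k(z)\}<\sigma$.
The weight is then $1-s^2/\sigma^2$, and
\[ \ipr{\nu_{jk}}{\xi_{jk}-\xi}\geq\frac{\mu s^2}{\sigma^2}-\frac{8s^2}{\sigma^2(n-1)}\geq\frac{\mu s^2}{2\sigma^2},\]
while $\abs{\xi_{jk}-\xi}$ is at most a fixed multiple of $s$.
As $F$ is bounded, \eqref{quadratic} holds for some $\lambda>0$.
Regard $F$ as a subset of $\R^N$, and let $\norm{\cdot}$ be given by Lemma~\ref{smoothing}.

Extend the $V_i$ and $R_i$ to $\R^N$ so that they do not depend on the last $N-n$ coordinates.
Mollifying with a common kernel gives smooth divergence free fields $V_i^\epsi$ with $\norm{V_i^\epsi-V_l^\epsi}\leq1$ everywhere.
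Let $(E_i)$ be a partition that agrees with $(R_i)$ outside a compact subset of an open ball $U$.
By the divergence theorem, the quantity
\[ \sum_i\int_{U\cap\partial^\ast E_i}\ipr{V_i^\epsi}{\nu_i}=\sum_{i<l}\int_{U\cap\partial^\ast E_i\cap\partial^\ast E_l}\ipr{V_i^\epsi-V_l^\epsi}{\nu_i}\]
is the same for $(E_i)$ as for $(R_i)$.
It is at most the $\norm{\cdot}^\ast$-energy of $(E_i)$ in $U$.

If $R_j$ and $R_k$ share a wall, then $j,k$ are close, and the inner normal of $R_j$ on the wall is a positive multiple of $\nu_{jk}$.
By \eqref{psi}, $V_j^\epsi-V_k^\epsi\to\xi_{jk}$ at almost every point of the wall as $\epsi\to0$.
Since $\ipr{\xi_{jk}}{\nu_{jk}}=\norm{\nu_{jk}}^\ast$, the quantity above tends to the energy of $(R_i)$ in $U$.
Hence $(R_i)$ is minimizing.
\end{proof}

\end{document}
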